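\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\ $\Box$\vspace{2mm}}
\title{Removable and Irremovable Frustration\\ in Classical Lattice-Gas Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We study ground-state measures of
translation-invariant, finite-range interactions on the square lattice.
Mi\c{e}kisz showed by a counting argument that some unique ground states
cannot be enforced by matching rules. We allow tiles to carry hidden
decorations and determine exactly when this happens. The unique ground state
of an interaction is a projection of a uniquely ergodic tiling system if and
only if the frequencies of the finitely many patterns on which the interaction
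depends are computable numbers. A similar criterion holds without uniqueness.
In particular, frustration with rational or algebraic couplings can always be
removed by decorations.

Frustration with arbitrary real couplings can be reduced to one chemical
potential. We construct a nearest-neighbor model whose ground states project,
as this potential varies, onto those of every interaction of a given range on
a given set of particles. Finally, we characterize the stationary sequences
which appear as stripes in unique ground states. They are exactly the strictly
ergodic ones, computable or not, and for each alphabet one model produces all
of them.

\section{Introduction}

A tiling system is given by finitely many square tiles and by rules which say
which of them may be neighbors. If every violated rule costs a unit of energy,
we obtain a lattice-gas model in which all terms of the energy can be
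minimized at once. Such a model is called nonfrustrated. In a general model
the terms compete, and one may ask whether the competition creates structures
which matching rules cannot create.

Mi\c{e}kisz \cite{mie} showed that it does. His model describes a grid of
horizontal and vertical lines, spaced according to a Sturmian sequence whose
density is selected by chemical potentials. Uncountably many densities give
unique ground states, and there are only countably many tiling systems. Hence
some of these ground states are not the unique measure of any tiling system.
He called this an ultimate frustration. The argument leaves two questions.
Which interactions are frustrated in this way? What structures other than
Sturmian grids can they produce?

Later work approached these questions from two sides. Chazottes, Gambaudo,
Hochman, and Ugalde \cite{cghu} studied the convex set of finite-dimensional
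marginals of invariant measures. They proved that every effective convex set
is a rational image of one of its faces (for a large enough window), and that
some of its extreme points do not come from uniquely ergodic systems of finite
type. Wang and Navascu\'es \cite{wn} found curved pieces of its boundary. On
the other side, matching rules turned out to be very powerful once tiles may
carry decorations which are afterwards erased. They produce, in the form of
stripes, every set of sequences defined by a computably enumerable list of
forbidden words \cite{hoc,drs,as}. Fernique and Sablik \cite{fs} proved that
weak decorated rules enforce a planar rhombus tiling exactly when its slope is
computable.

Let us call a frustration removable if the ground states can be enforced by
decorated matching rules. The main result of this paper (Theorem 3) is that
the frustration of a finite-range interaction is removable if and only if some
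interaction with computable couplings has the same ground states. For a unique
ground state, this is a condition on finitely many pattern frequencies, and
the tiling system can be chosen uniquely ergodic. No assumption is made about
the geometry of the ground state.

We also show that the mechanism of \cite{mie} accounts for all frustration in
the plane. Matching rules together with one chemical potential, acting on a
Sturmian grid, reproduce the ground states of every finite-range interaction
(Theorem 2). The same construction puts every strictly ergodic sequence into a
unique ground state, and no other stationary sequence can occur there
(Theorem 4). Thus, with frustration, the computability restriction of
\cite{hoc,drs,as} disappears.

We borrow two ideas. The grid with an energy quadratic in its density is due
to Mi\c{e}kisz; we use a smaller version and prove the necessary estimate
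independently. The hierarchy of computing blocks is the fixed-point
construction of Durand, Romashchenko, and Shen \cite{drs}. Here the hierarchy
is built on the crossings of the grid. It measures the density of the grid,
reads instructions from the digits of that density, and checks the energy of
an arbitrary model against them.

Section 2 contains definitions and elementary facts. In Section 3, we
analyze the grid. Section 4 is devoted to tiles which read the chemical
potential. The main theorems are proved in Section 5 and discussed in
Section 6.

\section{Tilings, decorations, and ground states}

Let $A$ be a finite set of particle types. By a {\bf measure} on a space of
configurations we always mean a translation-invariant probability measure.
Fix $r\geq1$ and put $W=\{0,\ldots,r\}^2$. An {\bf interaction} of range $r$
is a function $\phi:A^W\to\R$. Its values are the {\bf couplings}. For
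$y\in A^{\Z^2}$ and finite $V\subset\Z^2$ we write
\[
\phi_z(y)=\phi(y|_{z+W}),\qquad S_V(y)=\sum_{z\in V}\phi_z(y).
\]
Every translation-invariant, finite-range potential can be put in this form.
The energy density of a measure $\mu$ is $\mu(\phi)=\int\phi_0\,d\mu$, and its
minimum is denoted by $e(\phi)$. The minimizers are the {\bf ground states}.
They are the measures supported by configurations whose energy cannot be
lowered by a finite change \cite{sch}. We denote the set of ground states by
$G(\phi)$ and the set of their marginals on $W$ by $P(\phi)$. The latter is a
compact convex subset of the finite-dimensional space $\R^{A^W}$.

A {\bf tiling system} is a finite set of tiles with lists of allowed
horizontal and vertical pairs. A nearest-neighbor pair which is not allowed is
a {\bf broken bond}. We write $\Sigma$ for the set of configurations without
broken bonds and $M(\Sigma)$ for the set of measures on it. A {\bf projection}
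$\pi$ is a map from tiles to particles, applied at every site. We use the same
letter for its action on measures.

The frustration of $\phi$ is {\bf removable} if
\[
G(\phi)=\pi M(\Sigma)
\]
for some tiling system and some projection. Any system of finite type with a
local map can be brought to this form by taking large patterns as tiles. So
the definition says that $G(\phi)$ is a local image of the set of ground
states of a nonfrustrated finite-range interaction.

A real number is {\bf computable} if an algorithm approximates it to any
requested accuracy. A measure is computable if one algorithm does this for all
cylinder probabilities. A subset of $\R^d$ is {\bf effectively closed} if its
complement is the union of a computably enumerable family of open rational
boxes. A set consisting of one point is effectively closed if and only if that
point is computable. Indeed, one can delete boxes from a fixed compact
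neighborhood until what remains has a small diameter.

The first proposition is the only property of a general ground state which we
need. It is proved by the usual replacement argument.

\begin{prop}
Suppose that $|\phi|\leq1$ and $e(\phi)=0$, and put $C_r=4r(r+1)$. If $y$ lies
in the support of a ground state, then for every $m\times n$ rectangle $R$,
\begin{equation}\label{bd}
S_R(y)\leq C_r(m+n).
\end{equation}
\end{prop}
\proof Let $\mu$ be the ground state. Since $S_R$ has mean zero, there is a
configuration $y^*$ with $S_R(y^*)\leq0$. Replace $y$ by $y^*$ on $R+W$.
Outside $R$, this affects $\phi_z$ at no more than
$2r(m+n)+4r^2\leq 2r(r+1)(m+n)$ sites, and at each of them by at most 2. If
(\ref{bd}) fails, the replacement therefore lowers the energy. Suppose that it
fails with positive probability. Take a coset of a sparse sublattice,
uniformly at random and independently of $y$, and make the replacement in
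those translates of $R$ by this coset in which (\ref{bd}) fails. We obtain a
measure with negative energy density, which is impossible. \qed

We also need three facts about computability. Statements like (a) and (b) can
be found in \cite{cghu,hp}, and (c) is a variant of a result in \cite{lz}.

\begin{prop}
{\rm(a)} The number $e(\phi)$ can be computed from the couplings.

{\rm(b)} The set of marginals on $W$ of measures in $\pi M(\Sigma)$ is
effectively closed. If $\pi M(\Sigma)$ is a single measure, this measure is
computable.

{\rm(c)} A nonempty, compact, convex, effectively closed set has a computable
point in its relative interior.
\end{prop}
\proof (a) Let $e_n$ be the minimum of $S_R/n^2$ for an $n\times n$ square $R$.
Then $e_n\leq e(\phi)$. Repeating the minimizing pattern periodically gives
$e(\phi)\leq e_n+4r\max|\phi|/n$.

(b) Let $f$ be a rational-valued function of a finite window. Let $M_n(f)$ be
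the largest average of $f\circ\pi$ over the windows inside an $n\times n$
pattern without broken bonds. It can be computed, and
\[
\max\{\mu(f):\mu\in\pi M(\Sigma)\}=\inf_n M_n(f).
\]
One inequality follows by averaging, and the other by taking a limit of the
empirical measures of maximizing patterns. The set of marginals is compact and
convex, so it is the intersection of the half-spaces
$\{\xi:\xi\cdot f\leq M_n(f)\}$. If there is only one measure, the formula for
$f$ and $-f$ approximates $\mu(f)$ from both sides.

(c) Let the set have dimension $d$. Choose $d$ coordinates which parametrize
its affine hull, and a relative interior point at which they are rational.
Fixing these coordinates leaves an effectively closed set consisting of that
point alone. \qed

\section{A Sturmian grid selected by a chemical potential}

The {\bf grid} is a system of sixteen tiles $(a,b,c,c')\in\{0,1\}^4$. Its
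horizontal rule is
\[
b(z+e_1)=b(z),\qquad c'(z+e_1)=c(z)+a(z)-b(z),
\]
and its vertical rule is
\[
a(z+e_2)=a(z),\qquad c(z+e_2)=c'(z).
\]
We think of $a=1$ as a vertical line and of $b=1$ as a horizontal one. The bit
$c$ is a carry, as in Kari's tiles \cite{kari}, and replaces the diagonal
markings of \cite{mie}.

A site $z$ is a {\bf defect} if one of the bonds $\{z,z+e_1\}$, $\{z,z+e_2\}$,
$\{z+e_1,z+e_1+e_2\}$ is broken. A set without defects is {\bf clean}. At a
site which is not a defect,
\begin{equation}\label{carry}
c(z+e_1+e_2)-c(z)=a(z)-b(z).
\end{equation}
In a clean rectangle, $a$ depends only on the column and $b$ only on the row.
Summing (\ref{carry}) along the diagonal of a square gives the following.
\begin{itemize}
\item[$(*)$] In a clean rectangle, the sum of $a$ over any $n$ consecutive
columns and the sum of $b$ over any $n$ consecutive rows differ by at most 1.
\end{itemize}
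In a tiling of the plane, two sums of $n$ consecutive $a_i$ thus differ by at
most 2. Hence $(a_i)$ has a density $\alpha$, and $(b_j)$ has the same density.
We call it the {\bf slope}. By $(*)$ and averaging, every sum of $n$
consecutive $a_i$, or of $n$ consecutive $b_j$, is within 1 of $n\alpha$.

\begin{prop}
For irrational $\alpha\in(0,1)$, there is exactly one measure $m_\alpha$ on
grid tilings of slope $\alpha$. It is not the only measure of any system of
finite type.
\end{prop}
\proof For $s,s'\in[0,1)$ put $u_i=s+i\alpha$, $v_j=s'+j\alpha$, and
\begin{equation}\label{sturm}
\begin{gathered}
a_i=\lfloor u_i\rfloor-\lfloor u_{i-1}\rfloor,\qquad
b_j=\lfloor v_j\rfloor-\lfloor v_{j-1}\rfloor,\\
c(i,j)=\lfloor u_{i-1}\rfloor-\lfloor v_{j-1}\rfloor-\lfloor u_i-v_j\rfloor,
\qquad c'(i,j)=c(i,j+1).
\end{gathered}
\end{equation}
This is a tiling, and uniformly distributed $(s,s')$ define $m_\alpha$.

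Conversely, in a tiling of slope $\alpha$ all sums of length $n$ equal
$\lfloor n\alpha\rfloor$ or $\lceil n\alpha\rceil$, so $a$ and $b$ are Sturmian.
Apart from countably many nonperiodic exceptions, a Sturmian sequence has the
form (\ref{sturm}) with a unique $s$ \cite{mh}. Translations add $(\alpha,0)$
and $(0,\alpha)$ to $(s,s')$ modulo 1, so this pair is uniform under any
measure. Almost surely, every diagonal then contains a site with $a\neq b$.
There (\ref{carry}) determines $c$, and hence determines it on the whole
diagonal. This proves uniqueness.

The pattern (\ref{sturm}) in a fixed square depends only on the position of
$(s,s')$ relative to the lines $s+i\alpha\in\Z$, $s'+j\alpha\in\Z$,
$s-s'+k\alpha\in\Z$, with bounded $i,j,k$. For irrational $\alpha$, parallel
lines with different indices are distinct. Three lines can meet only if
$k=i-j$, and then they continue to meet when $\alpha$ varies. So the
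arrangement keeps its combinatorial type under a small change of $\alpha$. For
irrational $\alpha'$ near $\alpha$, the measures $m_{\alpha'}$ and $m_\alpha$
therefore allow the same patterns in the square. A system of finite type which
carries $m_\alpha$ also carries such $m_{\alpha'}$. \qed

On tilings, $(a-h)(b-h)$ has density $(\alpha-h)^2\geq0$. We must show that
defects can lower this quantity only by a constant per defect. As in
\cite{mie}, we subdivide squares dyadically. A chain of subdivisions which
does not separate defects is treated in one step, as in compressed quadtrees
\cite{hp2}.

\begin{prop}
Let $\mu$ be a measure on arbitrary configurations of grid tiles, and let
$\beta$ be its mean number of broken bonds per site. For every real $h$,
\[
\int(a-h)(b-h)\,d\mu\geq-5140\,\beta .
\]
\end{prop}
\proof Write $E(V)=\sum_{z\in V}(a(z)-h)(b(z)-h)$. For a clean square, $E$ is
a product of two numbers which differ by at most 1, so $E\geq-1/4$. The same
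is true for any single site.

Let $Q$ be a dyadic square of side $2M$, and suppose that all its defects lie
in a dyadic subsquare $Q'$ of side $l\leq M$. We claim that
\begin{equation}\label{ring}
E(Q\setminus Q')\geq-1284 .
\end{equation}
The properties of clean rectangles which we use are invariant under
reflections, so let $Q'$ lie in the lower left quarter. The upper half $U$ and
the right half $V$ of $Q$ are clean.

Let $\alpha$ be the mean of $a$ over the $M$ columns of $V$. For $n\leq M$, let
$\sigma_n$ be the sum over the first $n$ of them. By $(*)$, two sums over
equally many consecutive columns of $V$ differ by at most 2. Close the columns
into a circle. An arc of length $n$ which passes through the joint is the
complement of $M-n$ consecutive columns, and so are the first $n$ columns.
Hence the sum over every arc of length $n$ is within 2 of $\sigma_n$.
Averaging over the arcs gives $|\sigma_n-n\alpha|\leq2$. By $(*)$, sums of $b$
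over $n\leq M$ consecutive rows of $V$ are within 3 of $n\alpha$. Since the
rows of $U$ meet $V$, sums of $a$ over $n\leq M$ consecutive columns of $U$ are
within 4 of $n\alpha$.

Cut $Q\setminus Q'$ into three quarters and at most eight rectangles, obtained
by prolonging the sides of $Q'$ inside its quarter. With two exceptions, the
columns of each piece extend to $U$, and its rows extend to $V$, without
meeting $Q'$. The first exception is the piece directly below $Q'$. It has
width $l$ and its height is a multiple of $l$. Its sum of $a$ is therefore
within 1 of a sum of $b$ over $l$ of its rows, and these rows do extend to $V$.
The piece directly to the left of $Q'$ is treated in the same way, using $U$.
Consequently, with $t=\alpha-h$, every $m\times n$ piece has
\[
E=(tm+u)(tn+v),\qquad |u|,|v|\leq5,\quad m,n\leq M.
\]
There are at most 11 pieces, of total area at least $3M^2$. Thus
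\[
E(Q\setminus Q')\geq3t^2M^2-110|t|M-275\geq-\frac{110^2}{12}-275,
\]
which gives (\ref{ring}).

Next we show, by induction on $D$, that a dyadic square $Q$ with $D\geq1$
defects has $E(Q)\geq-1285(2D-1)$. Let $Q'$ be the smallest dyadic square
containing these defects. If $D=1$, then $Q'$ is a site and
$E(Q)\geq-1284-1/4$. Otherwise at least two quarters of $Q'$ contain defects,
each fewer than $D$, and at most two quarters are clean. Hence
$E(Q')\geq-1285(2D-2)-1/2$, and we add (\ref{ring}).

So $E(Q)\geq-2570D-1/4$ for every dyadic square. A broken bond creates at most
two defects. Take expectations, divide by the area, and let $Q$ grow. \qed

A tiling system $\Sigma$ is {\bf over the grid} if each tile carries a grid
tile, and allowed pairs carry allowed pairs. Let $M_h(\Sigma)$ be the set of
its measures under which the slope is almost surely $h$. On all configurations
of its tiles we consider the nearest-neighbor Hamiltonian
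\begin{equation}\label{ham}
H_h=6000\cdot\#\{\mbox{broken bonds}\}+\sum_z a(z)b(z)-h\sum_z\big(a(z)+b(z)\big).
\end{equation}
Its only parameter is the chemical potential $h$ of the lines.

\begin{theo}
If $M_h(\Sigma)$ is nonempty, it is the set of ground states of $H_h$.
\end{theo}
\proof Add $h^2$ to the energy density. By Proposition 4, the result is at
least 860 times the density of broken bonds. If that density is zero, the
result is the mean of $(\alpha-h)^2$. It therefore vanishes exactly on
$M_h(\Sigma)$ and is positive elsewhere. \qed

In particular, for every irrational $h\in(0,1)$, the sixteen-particle model has
the unique ground state $m_h$ and is ultimately frustrated in the sense of
\cite{mie}. We may now add any further matching rules to it. As long as they
can be satisfied at slope $h$, the slope stays equal to $h$.

\section{Tiles which read the chemical potential}

Fix a large integer $n_0$ and put
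\[
n_k=2^kn_0,\qquad N_k=2^{n_k},\qquad L_0=1,\qquad L_{k+1}=N_kL_k .
\]
Then $L_k\leq N_k$. A {\bf hierarchy} is a sequence of nested partitions of
$\Z^2$, the $k$th of which is a translate of the standard partition into
$L_k\times L_k$ squares. These squares are the {\bf $k$-blocks}. Each has an
{\bf address} in $\{0,\ldots,N_k-1\}^2$, its position in its parent
$(k+1)$-block.

A {\bf labeling} assigns to every $k$-block a string of $Cn_k$ bits, where $C$
is a fixed constant. A {\bf rule} is an algorithm which receives $n_0$, $k$,
the address of a block, and the labels of that block, of its left and lower
neighbors, and of its parent. It accepts or rejects in time polynomial in
$n_k$. A labeling is {\bf admissible} if the rule accepts at every block.

The next proposition is the construction of \cite[Sections 2 and 5]{drs}. We
go through it because we need the uniqueness in (b).

\begin{prop}
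For every rule and every sufficiently large $n_0$, there is a set $\tau$ of
Wang tiles with the following properties.

{\rm(a)} Every tiling by $\tau$ determines a hierarchy and an admissible
labeling, in a way which commutes with translations. The label of a $0$-block
is written on its tile.

{\rm(b)} At each level, at least half of the addresses are designated as
{\bf free}. Call a hierarchy {\bf regular} if the blocks containing the origin
exhaust the plane and infinitely many of them have free addresses. Every
admissible labeling of a regular hierarchy comes from exactly one tiling.
\end{prop}
\proof We define tile sets $\tau_k$, with colors of $O(n_k)$ bits, and take
$\tau=\tau_0$. A color has four components.

The first holds an address, which increases by one modulo $N_k$ from a side to
the opposite side. It cuts a tiling into $N_k\times N_k$ arrays. The second
holds the label of the tile on its right and upper sides, and the labels of
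its neighbors on the other two. The third holds the label of the parent on all
sides interior to the array, and is blank on the remaining sides. We require
that the rule accept these data.

The fourth component has $O(1)$ bits, and its use is fixed by the address.
Along each side of an array it spells a string as long as a color of
$\tau_{k+1}$. Wires copy these four strings to the input row of a central
square of side $N_k/4$. This square displays an accepting run of a fixed
deterministic universal machine. The rest of the input row contains $n_0$,
$k+1$, and a program $\Pi$. A tile which receives a bit of the own label in
the upper string must agree with the corresponding bit of its third component.
Addresses outside the wires and the central square are free, and their fourth
component is blank. The wires occupy $O(n_kN_k)$ places, so more than half of
the addresses are free.

The program $\Pi$, given $n_0$, $k$, and four colors, checks that they form a
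tile of $\tau_k$ as just described. To check the tiles which carry the
program, it reads its own text, as in \cite{drs}. This text does not depend on
$n_0$, and the running time is polynomial in $n_k$. If $n_0$ is large, the
wires and the check of $\tau_{k+1}$ fit into an $N_k\times N_k$ array for all
$k$.

In a tiling by $\tau_k$, the four strings of each array thus form a tile of
$\tau_{k+1}$. Its label is the parent label held throughout the array, and
adjacent arrays give matching tiles. Induction proves (a).

Now fix a regular hierarchy and an admissible labeling. A $k$-block with a
free address has exactly one possible tile of $\tau_k$. A tile of $\tau_{k+1}$
which agrees with the labeling has exactly one array of children which agrees
with the labeling. Indeed, their first three components are prescribed, and
the fourth is fixed by the wires and the deterministic computation. Arrays of
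matching tiles match. Descending, we get exactly one tiling of each block with
a free address. If one such block contains another, the two tilings agree,
since the tile induced on the smaller block is its only possible one. These
blocks exhaust the plane, which proves (b). \qed

We place the hierarchy on the grid rather than on the lattice. Suppose that
neither $a$ nor $b$ has two consecutive zeros, which is the case for slopes
above $1/2$. Cut the plane immediately to the left of every vertical line and
immediately below every horizontal line. The resulting {\bf cells} have sides
1 or 2 and form a copy of $\Z^2$. A {\bf skeleton} is a grid tiling together
with a hierarchy on its cells.

The reason for this choice is that the skeleton can then be made independent
of everything else. Let $T_1,T_2$ be the unit translations. We say that $h$ is
{\bf nonresonant} for a measure $\nu$ if, for every rational $q\neq0$, the
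number $e^{2\pi iqh}$ is not an eigenvalue of $T_1$ or $T_2$ on $L^2(\nu)$.
Since $L^2(\nu)$ is separable, all but countably many $h$ are nonresonant.
Since 1 is an eigenvalue, nonresonant numbers are irrational.

\begin{prop}
Let $h\in(1/2,1)$ be irrational. There is exactly one measure $\omega_h$ on
skeletons of slope $h$. It is isomorphic to a rotation of a compact group, and
its hierarchy is almost surely regular. If $h$ is nonresonant for $\nu$, then
$\nu\times\omega_h$ is the only invariant measure with marginals $\nu$ and
$\omega_h$.
\end{prop}
\proof By Proposition 3, the grid is almost surely given by (\ref{sturm}) with
$\alpha=h$. The hierarchy is given by two 2-adic integers $u,u'$, whose
residues modulo $L_k$ are the coordinates of the cell of the origin in its
$k$-block. Moving the origin one step to the right adds $\lfloor s+h\rfloor$ to
$u$ and replaces $s$ by the fractional part of $s+h$. In other words, it adds
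$h$ to $u+s$, regarded as an element of the inverse limit $K$ of the circles
$\R/L_k\Z$. A vertical step does the same to $u'+s'$.

The characters of $K\times K$ are indexed by pairs $(q,q')$ of dyadic
rationals. The translations multiply them by $e^{2\pi iqh}$ and
$e^{2\pi iq'h}$. No nontrivial character is invariant, so the Haar measure is
the only invariant one.

Under the Haar measure, the addresses of the blocks containing the origin are
independent and uniform. Almost surely, infinitely many of them are free and
infinitely many do not touch the border of the parent. This gives regularity.

Finally, take a joint invariant measure and a nontrivial character $\chi$. The
conditional expectation of $\chi$, given the first component, is an element of
$L^2(\nu)$ which is multiplied by the same two numbers. By nonresonance it is
zero. Hence the measure is the product. \qed

Now we describe what the tiles will check. Fix finite sets $A$ and $B$, either
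of which may have one element, and a range $r$. Let $\Omega$ be the set of
pairs $(y,x)$, where $y\in A^{\Z^2}$, and $x\in B^{\Z^2}$ is constant along
columns. A {\bf specification} consists of an interaction $\phi$ of range $r$
with $|\phi|\leq1$ and $e(\phi)=0$, and of an arbitrary set $F$ of finite words
over $B$. Let $G(\phi,F)$ be the set of measures on $\Omega$ such that the
distribution of $y$ is a ground state of $\phi$, and the rows of $x$ almost
surely contain no word of $F$.

A specification is determined by the answers to countably many binary
questions. For each word we ask whether it belongs to $F$. For each
$w\in A^W$ and $j\geq1$ we ask for the $j$th digit in a fixed binary expansion
of $(1+\phi(w))/2$. We list the questions so that the $m$th is found in time
polynomial in $m$. The number
\begin{equation}\label{code}
h=\frac12+\sum_{m\geq1}\varepsilon_m4^{-m},\qquad\varepsilon_m\in\{0,1\},
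\end{equation}
is a {\bf code} of the specification if $\varepsilon_{2m}$ is the answer to the
$m$th question for every $m$. The odd digits are arbitrary, so there are
uncountably many codes. The first $k$ digits determine a set $F_k\subset F$
and an interaction $\phi^{(k)}\leq\phi$, by treating the missing answers as
``no'' and 0. These increase to $F$ and $\phi$.

Our tiling system has the layers $y$ and $x$, a grid layer without two
consecutive zeros in $a$ or $b$, and a layer of tiles of $\tau$. One tile of
$\tau$ sits at the lower left site of each cell, and the other sites are blank.
Tiles of adjacent cells must match. It remains to give the labels and the
rule. Let $Q$ be a $k$-block of cells with address $(i,j)$. Its label has
three parts, written in a fixed format of length $O(n_k)$.

\begin{enumerate}
\item A vector $\gamma(Q)$ indexed by $A^W\times\{0,1\}$. It is meant to count
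the sites $z\in Q$ according to the value of $(y|_{z+W},a(z))$.
\item Partial sums $\gamma'(Q)$ and $\gamma''(Q)$.
\item A pointer $p(Q)$ and a list $v(Q)$ of $\min(k+1,L_k-p(Q))$ entries. We
number both the entries and the cell columns of $Q$ from zero. Entry $d$ is
meant to be the word, of length 1 or 2, which $x$ shows in cell column
$p(Q)+d$.
\end{enumerate}
All counts are at most $4L_{k+1}^2\leq4N_k^4$, so the stated length suffices.
A local condition requires $\gamma$ and $v$ to have their intended values on
single cells. The rule imposes the following bookkeeping.
\begin{itemize}
\item $\gamma'(Q)$ equals $\gamma(Q)$, plus $\gamma'$ of the left neighbor if
$i>0$. Next, $\gamma''(Q)$ equals $\gamma'(Q)$, plus $\gamma''$ of the lower
neighbor if $j>0$. If $i=j=N_k-1$, then $\gamma''(Q)$ equals $\gamma$ of the
parent.
\item $p(Q)=j\bmod L_k$. Let $Q^+$ be the parent and
$d=iL_k+p(Q)-p(Q^+)$. If $0\leq d\leq k+1$, then entry $d$ of $v(Q^+)$ equals
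entry 0 of $v(Q)$.
\end{itemize}
Because $N_k\geq L_k$, every cell column of a parent is pointed at by one of
its children. By induction on $k$, the bookkeeping holds if and only if all
labels have their intended values. In particular, the labels are determined by
$(y,x)$ and the skeleton. Passing letters upward by pointers follows
\cite{drs}.

For $k\geq1$, the rule also performs three tests.
\begin{itemize}
\item[(T1)] It computes from $\gamma(Q)$ the fraction $\alpha_Q$ of sites with
$a=1$, and rounds $\alpha_Q-1/2$ to the nearest multiple of $4^{-k}$. The
result must have the form $\sum_{m\leq k}\varepsilon_m4^{-m}$ with digits 0
and 1. From these digits it obtains $F_k$ and $\phi^{(k)}$.
\item[(T2)] It checks, using $\gamma(Q)$, that
$\sum_{z\in Q}\phi^{(k)}_z(y)\leq4C_rL_k$.
\item[(T3)] It checks that the concatenation of the entries of $v(Q)$ contains
no word of $F_k$.
\end{itemize}
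All this takes time polynomial in $n_k$, so Proposition 5 provides $\tau$. We
take $n_0\geq5$. The conditions we have imposed are local, and we recode them
as a tiling system $\Sigma$ over the grid. It depends only on $A$, $B$, and
$r$. Let $\pi$ be its projection to $(y,x)$.

\begin{prop}
Let $h$ be an irrational code of $(\phi,F)$.

{\rm(a)} The projection maps $M_h(\Sigma)$ onto $G(\phi,F)$ and preserves
entropy.

{\rm(b)} If $h$ is nonresonant for $\nu\in G(\phi,F)$, then $\nu$ has exactly
one preimage. It is isomorphic to $\nu\times\omega_h$.

{\rm(c)} If the digits of $h$ are computable, there is a tiling system
$\Sigma'$ which satisfies {\rm(a)} and {\rm(b)} for this $h$, and all of whose
tilings have slope $h$.
\end{prop}
\proof At slope $h$ we have $|\alpha_Q-h|\leq1/L_k\leq32^{-k}<4^{-k}/6$. The
tail of (\ref{code}) after $k$ digits is at most $4^{-k}/3$. Hence (T1) is
passed and returns the true digits of $h$.

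Let $\lambda\in M_h(\Sigma)$. The $k$-blocks partition the plane and have at
least $L_k^2$ sites each. Averaging (T2) gives
$\lambda(\phi^{(k)})\leq4C_r/L_k$. Letting $k\to\infty$ we get
$\lambda(\phi)\leq0$, so the distribution of $y$ is a ground state.

The skeleton has distribution $\omega_h$, so its hierarchy is almost surely
regular. Suppose that a word of $F$ occurs in $x$. For large $k$, it belongs to
$F_k$, has length at most $k$, and lies within the columns of a $k$-block.
Among the $k$-blocks with these same columns, every value of the pointer
occurs. One of them points at the cell column where the word begins, and fails
(T3). Thus $\pi\lambda\in G(\phi,F)$.

By Proposition 5(b), the whole tiling is almost surely a function of $(y,x)$
and the skeleton. So $\lambda$ is determined by, and isomorphic to, a joint
measure with marginals $\pi\lambda$ and $\omega_h$. A rotation has zero
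entropy, so $\lambda$ and $\pi\lambda$ have the same entropy.

Conversely, let $\nu\in G(\phi,F)$. Choose $(y,x)$ and a skeleton according to
$\nu\times\omega_h$, and give all labels their intended values. A $k$-block is
a rectangle with sides at most $2L_k$, and $\phi^{(k)}\leq\phi$. So (T2) holds
by Proposition 1, and (T3) holds since $F_k\subset F$. Proposition 5(b) now
gives a tiling. It is a measurable function of the data and, being unique,
commutes with translations. Its distribution is a preimage of $\nu$. This
proves (a), and (b) follows from Proposition 6.

For (c), add a fourth test. At level $k$ it runs, for $k$ steps, an algorithm
which prints the digits of $h$, and rejects if a printed digit differs from the
one found in (T1). This changes nothing at slope $h$. In a tiling of slope
$\alpha$, the numbers $\alpha_Q$ tend to $\alpha$ as the level grows. The new
test forces them to tend to $h$, so $\alpha=h$. \qed

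\section{Removable and irremovable frustration}

Subtracting $e(\phi)$ and dividing by a large integer does not change the
ground states. We may therefore assume that $|\phi|\leq1$ and $e(\phi)=0$. By
Proposition 2(a), this normalization keeps computable couplings computable.

\begin{theo}
For every $A$ and $r$, there are a nearest-neighbor model {\rm(\ref{ham})} and
a projection $\pi$ with the following property. For every interaction $\phi$ of
range $r$, with arbitrary real couplings, there is an $h$ such that $\pi$ maps
the ground states of $H_h$ onto $G(\phi)$, preserving entropy. If $\phi$ has a
unique ground state, then $h$ can be chosen so that $H_h$ has a unique ground
state.
\end{theo}
\proof Let $B$ have one element and let $F$ be empty. Take an irrational code
$h$, and apply Proposition 7(a) and Theorem 1. If the ground state of $\phi$ is
unique, take a code which is nonresonant for it and apply Proposition 7(b).
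Such a code exists because there are uncountably many codes. \qed

We come to the main result. The point is to decide when the last remaining
parameter can itself be fixed by matching rules.

\begin{theo}
For an interaction $\phi$ of range $r$, the following are equivalent.

{\rm(i)} The frustration of $\phi$ is removable.

{\rm(ii)} The set $P(\phi)$ is effectively closed.

{\rm(iii)} There is an interaction $\psi$ of range $r$, with computable
couplings, such that $G(\psi)=G(\phi)$.

\noindent When they hold, the projection in {\rm(i)} can be chosen to preserve
entropy.

If $\phi$ has a unique ground state $\mu$, then {\rm(ii)} says that the
probabilities of the patterns on $W$ are computable numbers. This holds if and
only if $\mu$ is the projection of the measure of a uniquely ergodic tiling
system.
\end{theo}
\proof Proposition 2(b) shows that (i) implies (ii).

Assume (ii). By Proposition 2(c), there is a computable point $\xi$ in the
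relative interior of $P(\phi)$. Consider the set of interactions
\[
{\cal N}=\{\chi:\ |\chi|\leq1,\ \chi\cdot\xi\leq e(\chi)\}.
\]
It contains $\phi$ and is compact. It is convex because $e$ is concave, and
effectively closed by Proposition 2(a). Since $\xi$ is the marginal of a
measure, $\chi\cdot\xi=e(\chi)$ for all $\chi\in{\cal N}$. Use Proposition 2(c)
again to choose a computable $\psi$ in the relative interior of $\cal N$.

The linear function $\psi$ attains its minimum over $P(\phi)$ at the relative
interior point $\xi$. Hence it equals $e(\psi)$ on all of $P(\phi)$, and
$G(\phi)\subset G(\psi)$. On the other hand, $\psi=t\phi+(1-t)\chi$ for some
$\chi\in{\cal N}$ and $0<t\leq1$. For $\nu\in G(\psi)$,
\[
t\,\nu(\phi)+(1-t)\,\nu(\chi)=\psi\cdot\xi=t\,e(\phi)+(1-t)\,e(\chi).
\]
This forces $\nu(\phi)=e(\phi)$. We have proved (iii).

Assume (iii) and normalize $\psi$. Let $B$ have one element and let $F$ be
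empty. Each of the finitely many numbers $(1+\psi(w))/2$ has a computable
binary expansion, so the even digits of the codes are computable. Choose the
odd digits to be computable and not eventually periodic. The code is then
irrational, and Proposition 7(c) gives (i), with entropy preserved.

It remains to achieve unique ergodicity when $G(\psi)=\{\mu\}$. By
Proposition 7(b) and (c), we need a code with computable digits which is
nonresonant for $\mu$. By (i) and Proposition 2(b), the measure $\mu$ is
computable. For an indicator $f$ of a cylinder, $T\in\{T_1,T_2\}$, and a
rational $q\neq0$, the functions
\[
g_n(h)=\Big\|\frac1n\sum_{j=0}^{n-1}e^{-2\pi ijqh}f\circ T^j\Big\|_{L^2(\mu)}
\]
are therefore computable, uniformly in $n,f,T,q$. By the mean ergodic theorem,
$g_n(h)$ tends to the norm of the projection of $f$ onto the eigenspace of
$e^{2\pi iqh}$. It is never smaller than that norm. So $h$ is nonresonant if
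and only if it belongs to all the sets
\[
U(f,T,q,l)=\{h:\ g_n(h)<1/l\mbox{ for some }n\},\qquad l\geq1 .
\]
Each is a union of a computably enumerable family of open intervals, uniformly
in its four indices, and has a countable complement.

List these sets as $U_1,U_2,\ldots$. Suppose that we have chosen an initial
string of digits of a code. Uncountably many codes begin with it, so one of
them lies in the next set $U_m$. Hence some longer initial string of a code
has all its continuations in a single interval of $U_m$. An exhaustive search
finds such a string. Repeating this for $m=1,2,\ldots$, we compute the digits
of a nonresonant code. \qed

For $h=1/\sqrt2$, the sixteen-particle model has computable couplings, so its
frustration is removable. By Proposition 3, it cannot be removed without
decorations. For noncomputable $h\in(0,1)$ it cannot be removed at all, since
$h$ is a one-site frequency of $m_h$.

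Finally, we ask which sequences can appear in a unique ground state. For a
stationary measure $\kappa$ on $B^{\Z}$, let $\widehat\kappa$ be the measure on
$B^{\Z^2}$ obtained by copying a random sequence to every row. We call $\kappa$
{\bf strictly ergodic} if it is the only stationary measure on its support.

\begin{theo}
For every finite $B$, there are a nearest-neighbor model {\rm(\ref{ham})} and a
projection $\pi$ such that the following are equivalent for every stationary
measure $\kappa$ on $B^{\Z}$.

{\rm(i)} $\widehat\kappa$ is a projection of the unique ground state of some
finite-range interaction.

{\rm(ii)} $\kappa$ is strictly ergodic.

{\rm(iii)} For uncountably many $h$, the Hamiltonian $H_h$ has a unique ground
state, and $\pi$ maps it to $\widehat\kappa$.

\noindent Moreover, for every nonempty, closed, shift-invariant
$X\subset B^{\Z}$, there is an $h$ such that the ground states of $H_h$ project
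onto the set of all $\widehat\kappa$ with $\kappa$ supported by $X$.
\end{theo}
\proof Let $A$ have one element and let $\phi=0$. Given $X$, let $F$ be the set
of words which do not occur in it. Proposition 7(a) and Theorem 1 give the
last statement. If $X$ is the support of a strictly ergodic $\kappa$, then
$G(0,F)=\{\widehat\kappa\}$. Uncountably many codes are nonresonant for this
measure, so Proposition 7(b) gives (iii). Clearly (iii) implies (i).

Assume (i), and let $\mu$ be the unique ground state of a normalized
interaction. By (\ref{bd}), every measure on the support of $\mu$ has energy
density at most zero, and so equals $\mu$. Let $\kappa'$ be a stationary
measure on the support of $\kappa$. Then $\widehat{\kappa'}$ lives on the
projection of the support of $\mu$. Lift it to that support and average over
translations. We obtain an invariant lift, which must be $\mu$. Hence
$\kappa'=\kappa$. \qed

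By Krieger's theorem \cite{kri}, every ergodic automorphism of a nonatomic
Lebesgue space with entropy below $\log|B|$ is isomorphic to a strictly ergodic
measure on $B^{\Z}$. Each of them is therefore a factor of the horizontal
translation in the unique ground state of this one model, at a suitable value
of $h$.

\section{Conclusions}

Unique ground states of finite-range interactions in the plane form three
strictly increasing classes. The first consists of the unique measures of
systems of finite type. The second consists of the ground states enforced by
decorated matching rules, and these are exactly the computable ones. The third
contains them all. It is obtained from matching rules by adding one chemical
potential and taking a projection.

It was observed in \cite{cghu} that a system of finite type defines a rational
face of the set of marginals. Theorem 3 is a converse up to decorations: the
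measures over any effectively closed exposed face are the projections of the
measures of a tiling system. That frequencies can be tested by machines
embedded in tilings goes back to Hochman and Meyerovitch \cite{hm}. In our
setting the test is applied to the energy of an arbitrary two-dimensional
configuration, and Proposition 1 guarantees that ground states pass it at
every scale.

Radin \cite{rad} used strictly ergodic systems to obtain disordered unique
ground states of infinite-range interactions. Theorem 4 shows that one extra
dimension replaces the infinite range. Kohler and Cubitt \cite{kc} constructed
a translation-invariant model with one parameter which simulates all finite
spin systems. There the simulated system is encoded in the size of the
lattice, while Theorem 2 concerns the infinite lattice and exact real
couplings. Gayral, Sablik, and Taati \cite{gst} characterized, in terms of
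computability, sets of zero-temperature accumulation points of Gibbs states.
That is a different object from the set of all energy minimizers considered
here.

Our statements concern measures. A decorated tiling may project to a
configuration containing patterns which no ground state allows, although such
patterns then have density zero. We do not know whether, for rational
couplings, the set of ground-state configurations itself is always the
projection of a tiling system. The tile sets of Section 4 are very large, and
we make no claim about stability under perturbations or at positive
temperature.

\end{document}
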